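\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\PSL}{\widetilde{\rm PSL}(2,\R)}
\newcommand{\tor}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds for mapping degrees to graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed non-trivial graph manifold with $n$ JSJ tori, and let $d\neq0$. We ask how many tetrahedra a closed oriented $3$-manifold needs in order to map to $N$ with degree $d$. Up to a universal factor, the answer is $s(N)+n\log|d|$, where $s(N)$ is an explicit measure of the Seifert and gluing data of $N$. In particular, a map to $N$ from a manifold with $t$ tetrahedra has degree at most $C^{t/n}$, and this is optimal apart from the value of the universal constant $C$. We also find the order of growth in $d$ for every closed oriented $3$-manifold.

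The proof distributes the simplices of a cycle among the tori, pieces and singular fibers of $N$, and solves a sparse linear system at each of them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For closed connected oriented $3$-manifolds $M$ and $N$, write
$$\cD(M,N)=\{\deg f\mid f\colon M\to N\}.$$
A \emph{non-trivial graph manifold} is a closed oriented irreducible graph manifold that is not finitely covered by a torus bundle or a Seifert manifold. Derbez and Wang \cite{DW1} proved that $\cD(M,N)$ is finite when $N$ is a non-trivial graph manifold and $M$ is a graph manifold. They later removed the hypothesis on $M$, and the qualitative picture is now complete.

\begin{theorem}[\cite{DW2}, \cite{DSW}, \cite{Liu}]\label{known}
(i) The set $\cD(M,N)$ is finite for all $M$, unless every prime summand of $N$ is finitely covered by a torus bundle, a trivial circle bundle or $S^3$. In that case it is infinite for some $M$.

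(ii) A given $M$ admits maps of nonzero degree to only finitely many irreducible non-geometric $3$-manifolds.
\end{theorem}

When the simplicial volume $\|N\|$ is positive, finiteness comes with a bound of the right order: the degree is at most linear in the number of tetrahedra of $M$ \cite{Gr}. For graph manifolds, finiteness is obtained from the $\PSL$-volume of a finite covering that depends on $N$. This leaves the following problem.

\begin{question}\label{Q}
Let $N$ be a non-trivial graph manifold. How complicated must $M$ be if $d\in\cD(M,N)$?
\end{question}

Let $t_d(N)$ be the least number of tetrahedra in a triangulation of a manifold $M$ with $d\in\cD(M,N)$. Triangulations are face pairings and need not be simplicial. Let $\|d[N]\|_\Z$ be the least $\ell^1$-norm of an integral singular cycle representing $d[N]$. Barycentric subdivision gives
\begin{equation}\label{bary}
\|d[N]\|_\Z\le 24\,t_d(N).
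\end{equation}

Let $n(N)$ be the number of JSJ tori of $N$. Define the \emph{size} of $N$ by
$$s(N)=\sum_Q\Big(|\chi(\cO_Q)|+\log(1+|e(Q)|)+\sum_{p}\log p\Big)+\sum_T\big(1+\log\Delta_T\big).$$
Here $Q$ runs over the pieces and $T$ over the surfaces of the geometric decomposition. The orbifold $\cO_Q$ is the base of $Q$, and $p$ runs over the orders of its cone points, with multiplicity. The number $e(Q)$ is the Euler number for the canonical framing, and $\Delta_T$ is the intersection number of the two fibers at $T$. See Section \ref{size} for details.

Our main result answers Question \ref{Q}, up to a universal factor, for all $N$ and all $d$.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, for every non-trivial graph manifold $N$ and every integer $d\ne0$, both $t_d(N)$ and $\|d[N]\|_\Z$ lie between
$$C^{-1}\big(s(N)+n(N)\log|d|\big)\quad\text{and}\quad C\big(s(N)+n(N)\log|d|\big).$$
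The upper bound for $t_d(N)$ is achieved by a (possibly reducible) graph manifold.
\end{theorem}

\begin{corollary}\label{cor}
There is a universal constant $C$ with the following properties. Let $f\colon M\to N$ be a map of nonzero degree to a non-trivial graph manifold.

(i) If $M$ has a triangulation with $t$ tetrahedra, then
$$|\deg f|\le C^{\,t/n(N)}\qquad\text{and}\qquad s(N)\le Ct.$$

(ii) If $M$ is a non-trivial graph manifold, then
$$s(N)+n(N)\log|\deg f|\le C\,s(M).$$
\end{corollary}

Part (i) is immediate, and part (ii) follows from $\|\deg(f)[N]\|_\Z\le\|[M]\|_\Z$. Only finitely many $N$ have size below a given bound (Section \ref{upper}). So the corollary contains the finiteness theorems of \cite{DW1,DW2}, and Theorem \ref{known} (ii) for graph manifold targets. None of these is used in the proof. The case $d=1$ of Theorem \ref{main} computes the integral simplicial volume of non-trivial graph manifolds up to a universal factor.

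There is also a quantitative form of Theorem \ref{known} (i). If $\|N\|>0$, then $t_d(N)$ and $\|d[N]\|_\Z$ grow linearly in $d$. If $\|N\|=0$, let $\nu(N)$ be the number of prime summands with $\PSL$ geometry, plus the total number of JSJ tori in the summands that are non-trivial graph manifolds.

\begin{theorem}\label{all}
There is a universal constant $C$ with the following property. For every closed connected oriented $3$-manifold $N$ with $\|N\|=0$ there is $A=A(N)$ such that, for all $d\ge1$, both $t_d(N)$ and $\|d[N]\|_\Z$ lie between
$$C^{-1}\nu(N)\log d-A\quad\text{and}\quad C\,\nu(N)\log d+A.$$
\end{theorem}

Thus the sequence $(\|d[N]\|_\Z)_d$, called the secondary simplicial volume by Fauser and L\"oh \cite{FL}, is bounded, logarithmic or linear for every closed oriented $3$-manifold. We do not determine the best constants.

\begin{remark}
The closest earlier estimates are those of Guth and Liu. Guth \cite{Gu} proved that a map from a manifold with $t$ tetrahedra to a genus two surface has Hopf invariant at most $C^t$, and that exponential growth occurs. We take from him the idea of combining straightening with determinant bounds, and Lemma \ref{seifert} is a variant of his theorem. Liu \cite{Liu}, building on \cite{AL} and \cite{BRW}, bounds the gluing data at each torus and each piece in terms of a triangulation of the whole domain. Measuring the area of the straightened $2$-skeleton in thin regions is an idea from \cite{AL,Liu}.

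Two things are new here. Each torus, piece and singular fiber is charged only to its own share of the simplices, so that the estimates add up. Moreover the degree appears in the estimate at \emph{every} torus, which gives the exponent $t/n(N)$.

Efficient integral fillings in tori, of the kind used for our upper bound, are studied in \cite{BF,BH}. For the triangulation complexity of Seifert manifolds themselves, which is a different quantity, see \cite{Ja}.
\end{remark}

The plan of the paper is the following.

Section 2 fixes notation for graph manifolds and for the projections of the universal covering to the hyperbolic bases of the pieces.

Section 3 gives a lemma on sparse integer matrices and divides the simplices of a cycle into shares.

Section 4 proves Proposition \ref{local}, which bounds each invariant of $N$ by the corresponding share. The main point is to write $d\Delta_T$ as an intersection number of two cocycles, and to show that it is unchanged when both are replaced by small ones.

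Section 5 proves Theorem \ref{main}. The lower bound is the sum of the local estimates. The upper bound is a construction based on binary expansions. Section 6 proves Theorem \ref{all}.

\section{Notations and known results}

Throughout, $C$ and the constants implied by $O(\cdot)$ are universal. The value of $C$ may change from line to line.

\subsection{The geometric decomposition}\label{size}
Let $N$ be a non-trivial graph manifold. Start from its JSJ tori, and replace each torus bounding a twisted $I$-bundle over the Klein bottle by that Klein bottle. This gives a family $\cT$ of $n=n(N)\ge1$ surfaces. Cutting along $\cT$ yields at most $n+1$ \emph{pieces}. Each piece $Q$ has a unique Seifert fibration, and $\chi(\cO_Q)<0$.

A boundary torus of $Q$ carries two distinct slopes: the fiber $h$ of $Q$, and the fiber $h'$ brought there by the sewing involution. (Over a Klein bottle, this involution maps the boundary torus to itself.) If the torus lies over $T\in\cT$, put $\Delta_T=|h\cdot h'|\ge1$.

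Let $e(Q)$ be the Euler number of the closed Seifert manifold obtained by filling $Q$ along the slopes $h'$. When $\cO_Q$ is orientable, this means that
\begin{equation}\label{euler}
\sum_{\text{components of }\partial Q}\frac{h'}{h'\cdot h}=\pm e(Q)\,h\qquad\text{in }H_1(Q;\R).
\end{equation}

\subsection{Chambers and projections}
From here to the end of Section 4 we assume:

\smallskip
$(*)$ \emph{All members of $\cT$ are tori and all the bases $\cO_Q$ are orientable.}
\smallskip

Let $G=\pi_1N$. The universal covering $\tilde N$ is cut by \emph{walls}, which cover the tori, into \emph{chambers}, which cover the pieces. The dual graph is a tree. The stabilizers of a chamber $v$ and a wall $W$ are denoted by $G_v$ and $G_W\cong\Z^2$. If $W$ is a wall of $v$, the closed half-space bounded by $W$ and not containing $v$ is a \emph{branch} of $v$.

Give the interior of each base a complete hyperbolic metric of finite area. For each chamber $v$ we get a hyperbolic plane $\Hy_v$, on which $G_v$ acts with kernel generated by the fiber $h_v$. Its cusps correspond to the walls of $v$. The Seifert projection extends to a continuous map
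$$\pi_v\colon\tilde N\to\Hy_v\cup\{\text{cusps}\}$$
that collapses each branch to its cusp. The family $(\pi_v)$ is $G$-equivariant.

\subsection{Thin regions}
Fix $\varepsilon>0$ below the Margulis constant of the hyperbolic plane. For each cusp of $\Hy_v$, and each elliptic point of order $p\ge3$, let $g$ be a generator of its stabilizer in $G_v/\langle h_v\rangle$. In the elliptic case take the rotation by $2\pi/p$. We call $B=\{\zeta\in\Hy_v\mid {\rm dist}(\zeta,g\zeta)<\varepsilon\}$ a \emph{thin region}.

Two such elements $g$ with different fixed points generate a non-elementary group. By the Margulis lemma, the thin regions of $\Hy_v$ are therefore disjoint. At a cusp, in coordinates where $g(\zeta)=\zeta+1$, the region is a horoball $\{\im\zeta>y_0\}$ with $y_0$ universal. At an elliptic point it is a disc of radius $R$, with $\sinh R\,\sin(\pi/p)=\sinh(\varepsilon/2)$. Hence for discs
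\begin{equation}\label{disc}
\Area(B)\ge p/C.
\end{equation}

Choose $x_0$ in the interior of a chamber, projecting outside the thin regions, and let $X=Gx_0$. For $x,y\in X$ let $[x,y]_v$ be the geodesic from $\pi_v(x)$ to $\pi_v(y)$. The pair $(x,y)$ is \emph{deep} for $B\subset\Hy_v$ if $[x,y]_v$ meets $B$. A triple $\tau$ of points of $X$ gives a geodesic triangle $\tau_v$, of area at most $\pi$. The chambers containing its three points span a possibly degenerate tripod in the tree. The center of this tripod is the \emph{median} of $\tau$.

\begin{lemma}\label{median}
(i) A pair is deep for only finitely many thin regions.

(ii) If $\tau_v$ has three distinct vertices, then $v$ is the median of $\tau$.

(iii) There is at most one thin region for which all three sides of $\tau$ are deep.
\end{lemma}
\begin{proof}
Two points in a common branch of $v$ have the same projection. This gives (ii), and shows that $[x,y]_v$ is a point for all but finitely many $v$. Outside the horoballs at its ends, $[x,y]_v$ is compact. This gives (i).

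Two regions as in (iii) would both lie in the plane of the median. Being disjoint, open and convex, they are separated by a geodesic line. Each of the three sides would have its endpoints strictly on opposite sides of this line, which is impossible.
\end{proof}

Let $W$ be a wall of $v$ and let $B=\{\im\zeta>y_0\}\subset\Hy_v$ be the horoball at its cusp. For $x,y\in X$ on the same side of $W$ as $v$, put
$$\alpha_B(x,y)=\re\pi_v(y)-\re\pi_v(x),\qquad q_B(x,y)=\int_{[x,y]_v\cap B}\Big(1-\frac{y_0}{\im\zeta}\Big)\,d\re\zeta .$$
Both cochains are $G_W$-invariant and vanish when $\pi_v(x)=\pi_v(y)$. The cochain $\alpha_B$ is a cocycle, and it represents an epimorphism $\bar\alpha_B\colon G_W\to\Z$ with kernel $\langle h_v\rangle$. The cochain $q_B$ is supported on deep pairs. We have
\begin{equation}\label{q}
|\alpha_B-q_B|\le\pi y_0,\qquad |\delta q_B(\tau)|=y_0\Area(\tau_v\cap B).
\end{equation}
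The inequality holds because $\int|d\re\zeta|/\im\zeta\le\pi$ along any geodesic. The equality is Stokes' theorem.

\section{Reduction to sparse linear systems}

\subsection{A general statement}
Call a row of an integer matrix $L$ \emph{heavy} if its $\ell^1$-norm is at least $3$, and \emph{light} otherwise. Let $\wt(L)$ be the sum of the $\ell^1$-norms of the heavy rows. The number of light rows plays no role in the next lemma.

\begin{lemma}\label{linear}
Let $L$ be a finite integer matrix and $w=\wt(L)$.

(i) For every real vector $q$ there is $q_0$ with $Lq_0=Lq$ and $\|q_0\|_\infty\le2\cdot4^w\|Lq\|_1$.

(ii) If an integer vector $\omega$ is not in the real image of $L$, then $\|\omega-Lq\|_1\ge\frac12\,4^{-w}$ for all real $q$.
\end{lemma}
\begin{proof}
Replace each variable $q_j$ by two variables $q_j^+,q_j^-$. Write each row $\ell$ as a sum of $\|\ell\|_1$ terms $\pm q_j$, and replace each term by $\pm q_j^+$ or by $\mp q_j^-$. In a row with two terms, choose so that the new terms have opposite signs. Along with each new row, include the row obtained from it by exchanging the superscripts.

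The resulting matrix $\tilde L$ satisfies $\tilde L(q,-q)=(Lq,-Lq)$. Conversely, $\tilde L(q^+,q^-)=(r,-r)$ implies $L\big(\frac{q^+-q^-}2\big)=r$.

A matrix in which every row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere has all its minors in $\{0,\pm1\}$. Expanding the remaining rows of $\tilde L$ as signed sums of unit vectors, we see that every minor of $\tilde L$ has absolute value at most $\prod_{\ell\ \rm heavy}\|\ell\|_1^2\le4^w$.

Choose a nonsingular square submatrix of $\tilde L$ of maximal size. Its determinant is a nonzero integer, so Cramer's rule gives (i).

For (ii), the column $(\omega,-\omega)$ is not in the image of $\tilde L$. So we can border the submatrix by this column and one more row to get a nonzero integer determinant. Expansion along the last column gives a vector $y$ with $y^T\tilde L=0$, $\|y\|_\infty\le4^w$ and $|y\cdot(\omega,-\omega)|\ge1$. Hence $1\le2\cdot4^w\|\omega-Lq\|_1$.
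\end{proof}

\subsection{Sharing out the simplices}
Fix $d\neq0$ and an integral singular cycle $z$ of $\ell^1$-norm $t$ representing $d[N]$. Its simplices and their faces form a $\Delta$-complex $Y$, with at most $4t$ triangles and a map $f\colon Y\to N$. After a homotopy, $f$ sends all vertices to the image of $x_0$.

Let $\tilde Y$ be the induced $G$-covering of $Y$. Its vertices map to $X$, so the notions of Section 2 apply to its simplices. For $H\le G$ put $Y_H=\tilde Y/H$ and $N_H=\tilde N/H$. The map $f$ lifts to a proper map $Y_H\to N_H$. The cycle $z$ lifts to a locally finite cycle $z_H$, whose image represents $d[N_H]$.

We attach the following numbers to thin regions, chambers and walls.
\begin{itemize}
\item Let $B\subset\Hy_v$ be a thin region with stabilizer $H$ in $G$. Let $k_B$ be the number of triangles of $Y_H$ with three deep sides. Let $a_B=\sum\Area(\tau_v\cap B)$, summed over the triangles $\tau$ of $Y_H$. Put $w_B=k_B+a_B$.
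\item For a chamber $v$, let $b_v$ be the number of triangles of $Y_{G_v}$ whose tripod contains $v$ and whose median is $v$ or a neighbor of $v$.
\item Let $W$ be a wall between $v$ and $v'$. A tetrahedron is \emph{active at $W$} if it has two vertices on the side of $v$ with distinct images under $\pi_v$, and two on the side of $v'$ with distinct images under $\pi_{v'}$. Let $m_W$ be the sum of the absolute values of the coefficients of the active tetrahedra in $z_{G_W}$.
\end{itemize}

\begin{lemma}\label{share}
Summing over representatives of the $G$-orbits,
$$\sum_Bw_B\le4(1+\pi)t,\qquad\sum_vb_v\le16t,\qquad\sum_Wm_W\le t.$$
\end{lemma}
\begin{proof}
Since $G$ acts freely on $\tilde Y$, each sum can be computed by fixing one lift of each simplex of $Y$ and letting $B$, $v$ or $W$ run over all regions, chambers or walls.

By Lemma \ref{median} and the disjointness of the regions, a triangle contributes at most $1$ to $\sum k_B$ and at most $\pi$ to $\sum a_B$. It contributes at most $4$ to $\sum b_v$.

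Two walls that both split a tetrahedron into two pairs of vertices give the same splitting $\{x,x'\}\,|\,\{y,y'\}$. If the tetrahedron is active at $W$, then $W$ lies between the median of $(x,x',y)$ and the median of $(y,y',x)$, and is adjacent to both. So it is active at no other wall.
\end{proof}

\subsection{Winding cocycles}
Let $o\in\Hy_v\setminus\pi_v(X)$, and let $H\le G_v$ contain the stabilizer of $o$. To each edge $(x,y)$ of $\tilde Y$ assign the path $[x,y]_v$. If it passes through points of $Ho$, push it slightly off them, $H$-equivariantly.

For a triangle $\tau$, let $\omega(\tau)$ be the sum of the winding numbers of its three paths around the points of $Ho$. This is a finitely supported integral cocycle on $Y_H$. Call $o$ \emph{generic} if it is not an elliptic point and lies on no geodesic $[x,y]_v$. In that case no pushing is needed.

\begin{lemma}\label{winding}
(i) The cocycle $\omega$ is not the coboundary of a finitely supported real cochain on $Y_H$.

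(ii) Suppose that $\lambda\omega=\delta\psi+r$, where $\lambda\in\R$ and $\psi$ is supported on a finite set $\Lambda$ of edges of $Y_H$. If $k$ triangles have all three sides in $\Lambda$, then $|\lambda|\le2\cdot64^k\|r\|_1$.
\end{lemma}
\begin{proof}
The set $\pi_v^{-1}(Ho)/H$ is a circle $\gamma\subset N_H$, a lift of the fiber over $o$. We may assume that the edges of $Y_H$ avoid it. The pullback to $Y_H$ of its Poincar\'e dual in $H^2_c(N_H)$ is represented by a cocycle $\omega'$. Up to sign, $\omega'$ is defined like $\omega$, but with the images of the edges under $\pi_v\circ f$ in place of the geodesic paths.

The difference $\omega-\omega'$ is the coboundary of the cochain that records the winding numbers of the bigons formed by the two paths. This cochain is finitely supported. Indeed, an edge meets finitely many chambers, and in each of them its bigon stays in the union of a compact set and finitely many arbitrarily small horoballs.

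The piece covered by $v$ has orientable base and nonempty boundary. So there is a homomorphism $\theta\colon G_v\to\R$ with $\theta(h_v)\neq0$. Regard it as a class in $H^1(N_H;\R)$. Then
$$\langle\omega\cup f^*\theta,z_H\rangle=\pm d\,\theta(\gamma)\ne0,$$
which proves (i).

For (ii), let $L$ be the coboundary operator on cochains supported on $\Lambda$. Then $\wt(L)\le3k$, and $\omega$ is not in the image of $L$ by (i). If $\lambda\neq0$, apply Lemma \ref{linear} (ii) to $\psi/\lambda$.
\end{proof}

\section{Local estimates on graph manifolds}

We keep the assumption $(*)$ and the cycle $z$.

\begin{proposition}\label{local}
Let $v$ be a chamber covering the piece $Q$.

(i) We have $|\chi(\cO_Q)|\le b_v/2$. In particular $b_v\ge1$.

(ii) If $B\subset\Hy_v$ is the disc at a point of order $p\geq3$, then $\log p\le C(1+w_B)$.

(iii) For a wall $W$ of $v$, let $B(W)$ be the horoball at $W$ in the plane of the \emph{other} chamber adjacent to $W$. Then
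$$\log(1+|e(Q)|)\le C\Big(b_v+\sum_{W\bmod G_v}w_{B(W)}\Big).$$

(iv) If $W$ covers the torus $T$, and $B,B'$ are the two horoballs at $W$, then
$$1+\log(|d|\Delta_T)\le C(m_W+w_B+w_{B'}).$$
\end{proposition}

\subsection{Bases and singular fibers}
\begin{proof}[Proof of (i)]
Apply Lemma \ref{winding} (i) with $H=G_v$ and $o$ generic. It shows that some triangle $\tau_v$ contains a point of $G_vo$. Hence the triangles with median $v$ cover almost all of $\cO_Q$. Comparing areas gives $2\pi|\chi(\cO_Q)|\le\pi b_v$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $o$ be the center of $B$ and $H$ its stabilizer. In polar coordinates $(\rho,\phi)$ about $o$, consider the form $(\cosh\rho-\cosh R)\,d\phi$ on $B\setminus\{o\}$, extended by zero outside $B$. Let $\psi$ be its integral along the paths assigned to the edges. Then $\psi$ is supported on the edges that are deep for $B$.

By Stokes' theorem, $\delta\psi=r-\Area(B)\,\omega$, where $r(\tau)$ is the signed area enclosed in $B$ by the paths of $\tau$. If the pushes are small enough, then $\|r\|_1\le a_B+1$. Lemma \ref{winding} (ii) gives
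$$\Area(B)\le2\cdot64^{k_B}(a_B+1),$$
and (ii) follows from \eqref{disc}.
\end{proof}

\subsection{Euler numbers}
\begin{proof}[Proof of (iii)]
Take $H=G_v$ and $o$ generic. Then $\omega$ is defined on all triples of points of $X$, and it vanishes on triples contained in one branch of $v$.

The group $G_v$ acts freely on $X$, and the stabilizer of the branch at $W$ is $G_W$. So the $G_v$-invariant cochains on $X$ that vanish on tuples contained in one branch compute $H^*(Q,\partial Q;\R)$. The comparison of cocycles in the proof of Lemma \ref{winding} is valid relative to the branches. It shows that $\omega$ represents the dual of $\pm h_v$ in $H^2(Q,\partial Q;\R)$.

For each wall $W$ of $v$ put $\epsilon_W=\bar\alpha_{B(W)}(h_v)$. This is a nonzero integer. The cocycle $\alpha_{B(W)}/\epsilon_W$ is defined on the branch at $W$. It represents the class on the corresponding boundary torus that kills $h'$ and takes the value $1$ on $h$. Up to a sign independent of $W$, this class is dual to $h'/(h'\cdot h)$.

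By \eqref{euler} and Poincar\'e--Lefschetz duality, the connecting map $H^1(\partial Q)\to H^2(Q,\partial Q)$ sends the collection of these classes to $\pm e(Q)[\omega]$. So there is a $G_v$-invariant cochain $\psi$ on $X$ such that
$$\delta\psi=\pm e(Q)\,\omega,\qquad\psi=\alpha_{B(W)}/\epsilon_W\ \text{ on the branch at }W.$$

Define $\psi'$ on $Y_{G_v}$ to be $q_{B(W)}/\epsilon_W$ on edges whose endpoints both lie in the branch at $W$, and $\psi$ on all other edges. It is supported on the set $\Lambda$ consisting of the edges in a branch that are deep for the corresponding $B(W)$, together with the edges whose endpoints lie in no common branch. The set $\Lambda$ is finite, by Lemma \ref{median} (i) and because the endpoints of an edge are at finite distance in the tree.

Put $r=\delta\psi'-\delta\psi$. There are three kinds of triangles.

(a) No two vertices lie in a common branch. Then $r=0$. The median is $v$, so the triangle is counted by $b_v$.

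(b) Exactly two vertices $x,y$ lie in a common branch, at the wall $W$ between $v$ and $v'$. Then $|r|\le\pi y_0$ by \eqref{q}. If $\pi_{v'}(x)=\pi_{v'}(y)$, then $r=0$ and $(x,y)\notin\Lambda$. Otherwise the median is $v'$, and the triangle is counted by $b_v$.

(c) All three vertices lie in the branch at $W$. By \eqref{q}, these triangles contribute at most $y_0a_{B(W)}$ to $\|r\|_1$. At most $k_{B(W)}$ of them have three sides in $\Lambda$.

Thus $\|r\|_1$ and the number of triangles with three sides in $\Lambda$ are both at most $C(b_v+\sum_Ww_{B(W)})$. Since $\pm e(Q)\omega=\delta\psi'-r$ and $b_v\geq1$, Lemma \ref{winding} (ii) gives (iii).
\end{proof}

\subsection{Tori and the degree}
Let $W$ separate $v$ from $v'$, with horoballs $B\subset\Hy_v$ and $B'\subset\Hy_{v'}$. Put $H=G_W$. Let $Y^-$ and $Y^+$ be the full subcomplexes of $Y_H$ on the vertices lying on the side of $v$ and of $v'$, respectively. Then $\alpha=\alpha_B$ is a cocycle on $Y^-$, and $\beta=\alpha_{B'}$ is a cocycle on $Y^+$. Let $U$ be the space of real cocycles on $Y^-$ supported on the edges deep for $B$. Define $U'$ on $Y^+$ in the same way.

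Let $\mu\colon Y_H\to[0,1]$ be affine on simplices, equal to $0$ on $Y^-$ and to $1$ on $Y^+$. The level set $S=\mu^{-1}(1/2)$ is a finite complex. Its cells are products $\sigma^-\times\sigma^+$, where $\sigma^\pm=\sigma\cap Y^\pm$ for a simplex $\sigma$. It has projections $\rho_\pm\colon S\to Y^\pm$, each homotopic in $Y_H$ to the inclusion. Slicing $z_H$ gives a $2$-cycle $\Sigma$ in $S$.

For $1$-cochains $a$ on $Y^-$ and $a'$ on $Y^+$, define
$$P(a,a')=\sum_{\sigma\ \rm active}c_\sigma\,a(\sigma^-)\,a'(\sigma^+),$$
where $c_\sigma$ is the coefficient of the square $\sigma^-\times\sigma^+$ in $\Sigma$. Note that $\sum|c_\sigma|=m_W$.

\begin{lemma}\label{pairing}
We have $P(\alpha,\beta)=\pm d\Delta_T$, $\;P(U,\beta)=0$ and $P(\alpha,U')=0$.
\end{lemma}
\begin{proof}
Represent cocycles $a$ and $a'$ by closed $1$-forms that are constant on each simplex. The form $\rho_-^*a\wedge\rho_+^*a'$ vanishes on the triangles of $S$, and its integral over a square is $a(\sigma^-)a'(\sigma^+)$. The cocycles in the statement vanish on edges whose endpoints have the same projection, so only active tetrahedra contribute. For these cocycles, therefore,
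$$P(a,a')=\langle\rho_-^*a\cup\rho_+^*a',\Sigma\rangle.$$

The torus $W/H$ separates $N_H$, and the inclusion is a homotopy equivalence. Let $\mu_0$ be a function on $N_H$ that passes from $0$ to $1$ in a thin collar of this torus. Then $\mu$ and $\mu_0\circ f$ agree outside a compact set. It follows that $f_*[\Sigma]=\pm d[W/H]$.

The classes of $\rho_-^*\alpha$ and $\rho_+^*\beta$ are the restrictions to $S$ of $f^*\bar\alpha_B$ and $f^*\bar\alpha_{B'}$. The homomorphisms $\bar\alpha_B$ and $\bar\alpha_{B'}$ are, up to sign, intersection with the two fibers. So their cup product takes the value $\pm\Delta_T$ on the torus. This gives the first formula.

Let $u\in U$. The space $\mu^{-1}[0,1/2]$ retracts properly onto $Y^-$, and $u$ has finite support. So $\rho_-^*u$ extends to a compactly supported class on that space. The class $f^*\bar\alpha_{B'}$ is defined on all of $Y_H$. The cycle $\Sigma$ bounds the part of $z_H$ in $\mu^{-1}[0,1/2]$. Stokes' theorem now gives $P(u,\beta)=0$. The last formula is symmetric.
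\end{proof}

\begin{lemma}\label{small}
Put $E=m_W+w_B+w_{B'}$. There are $u\in U$ and $u'\in U'$ such that
$$P(u,u')=0,\qquad\|\alpha-u\|_\infty\le C^{E},\qquad\|\beta-u'\|_\infty\le C^{E}.$$
\end{lemma}
\begin{proof}
Lemma \ref{pairing} implies $m_W\ge1$, so $E\ge1$. Let $L$ and $L'$ be the coboundary operators of $Y^-$ and $Y^+$, restricted to cochains supported on deep edges. Their kernels are $U$ and $U'$. We have $\wt(L)\le3k_B$ and $\wt(L')\le3k_{B'}$.

Apply Lemma \ref{linear} (i) to $L'$ and $q_{B'}$. By \eqref{q} it gives $u'\in U'$ with $\|q_{B'}-u'\|_\infty\le C^E$. Hence $\|\beta-u'\|_\infty\le C^E$.

We now find $u\in U$ with $P(u,U')=0$. The light equations of $L'$ set some variables to zero and identify others up to sign. So their solution space is the image of a matrix $J$ with at most one nonzero entry, equal to $\pm1$, in each row. Then $U'=J(\ker L'J)$, and the absolute values of the entries of $L'J$ add up to at most $3k_{B'}$.

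For a cochain $a$ on $Y^-$, let $\Pi a$ be the vector representing the linear form $\xi\mapsto P(a,J\xi)$. The matrix $\Pi$ is integral, and the absolute values of its entries add up to at most $m_W$. We have $P(a,U')=0$ if and only if $\Pi a=(L'J)^T\eta$ for some vector $\eta$. By Lemma \ref{pairing} there is such a vector $\eta_1$ for $a=\alpha$.

For $a$ supported on the deep edges, consider
$$\mathcal L(a,\eta)=\big(La,\ \Pi a-(L'J)^T\eta\big).$$
This is a finite integer matrix with $\wt(\mathcal L)\le3k_B+m_W+3k_{B'}$. Moreover
$$\mathcal L(q_B,\eta_1)=\big(\delta q_B,\ \Pi(q_B-\alpha)\big),$$
which has $\ell^1$-norm at most $C(a_B+m_W)$ by \eqref{q}.

Lemma \ref{linear} (i) gives $(q_0,\eta_0)$ with the same image under $\mathcal L$ and with $\|q_0\|_\infty\le C^E$. Put $u=q_B-q_0$. Then $\mathcal L(u,\eta_1-\eta_0)=0$, so $u\in U$ and $P(u,U')=0$. Finally $\alpha-u=(\alpha-q_B)+q_0$ is bounded by $C^E$.
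\end{proof}

\begin{proof}[Proof of Proposition \ref{local} (iv)]
By Lemmas \ref{pairing} and \ref{small},
$$|d|\Delta_T=|P(\alpha,\beta)|=|P(\alpha-u,\beta-u')|\le m_W\,C^{2E}.$$
Take logarithms and use $1\le m_W\le E$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Simplifications}
Reversing orientations, we may assume $d\ge1$. By \eqref{bary}, it suffices to bound $\|d[N]\|_\Z$ from below and $t_d(N)$ from above.

For the lower bound we may assume $(*)$. Indeed, suppose that $(*)$ fails. Over each piece take the double covering that orients the base. Over a neighborhood of each Klein bottle of $\cT$ take the double covering by a thickened torus. These coverings are trivial over the boundary tori, and they glue to a connected double covering $N'$ satisfying $(*)$.

The numbers $\Delta_T$ are unchanged. A piece is either duplicated, or replaced by one with twice the Euler characteristic, twice the Euler number in absolute value, and two copies of each cone point. Hence $s(N')\ge s(N)$ and $n(N')\ge n(N)$. Lifting cycles gives $\|d[N']\|_\Z\le2\|d[N]\|_\Z$.

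\subsection{The lower bound}
Let $z$ represent $d[N]$ and have norm $t$. A piece $Q$ has at most $2|\chi(\cO_Q)|+2$ cone points. By Proposition \ref{local} (i) and Lemma \ref{share}, the total number of cone points is thus $O(t)$. This accounts for the cone points of order $2$, and for the term $1$ in Proposition \ref{local} (ii).

Now add the inequalities of Proposition \ref{local} over all pieces, cone points and tori. Each $w_B$, $b_v$ and $m_W$ occurs at most twice. Lemma \ref{share} gives
$$s(N)+n(N)\log d\le Ct.$$

\subsection{The upper bound}\label{upper}
We build the domain from five \emph{blocks}:
\begin{itemize}
\item the product of a circle with a disc, an annulus or a pair of pants;
\item the orientable circle bundle over the M\"obius band;
\item a solid torus whose meridian is the antidiagonal of its boundary $S^1\times S^1$.
\end{itemize}
Each boundary component of a block is identified with $S^1\times S^1$, in the first four cases by a section and the fiber. Fix a triangulation of $S^1\times S^1$ invariant under the symmetries of the square, and extend it once and for all over each block. Blocks are glued by these symmetries. A union of $k$ blocks is then a graph manifold with $O(k)$ tetrahedra.

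Let $V$ be a torus, a solid torus or a circle. For $a,b\in\pi_1V$, let $\tor ab$ be a map $S^1\times S^1\to V$ that sends the two factors to $a$ and $b$. It is unique up to homotopy. For signed sums of such maps, write $x\sim y$ \emph{at cost $k$} if $x-y$ bounds a map to $V$ from an oriented union of at most $k$ blocks. Costs add when relations are combined. At bounded cost, the symbol $\tor ab$ is additive in each variable, $\tor ab\sim-\tor ba$, and $\tor 0b\sim\tor aa\sim0$.

\begin{lemma}\label{binary}
Let $k,l$ be integers.

(i) $\tor{ka}b\sim\tor a{kb}$ at cost $O(\log(2+|k|))$.

(ii) $\tor{ka}{la}\sim0$ at cost $O(\log(2+|k|+|l|))$.

(iii) Let $(e_1,e_2)$ be a basis of $\pi_1V=\Z^2$ in which the coordinates of $a$ and $b$ have absolute value at most $D$. Then $\tor ab\sim\tor{e_1}{\det(a,b)e_2}$ at cost $O(\log(2+D))$.
\end{lemma}
\begin{proof}
Signs can be changed at bounded cost, so assume $k,l\ge0$. Write $k=2k'+i$ with $i\in\{0,1\}$. Then
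$$\tor{ka}b\sim\tor{k'a}{2b}+i\tor ab\sim\tor a{2k'b}+i\tor ab\sim\tor a{kb}.$$
The middle step is (i) for $k'$, and the other two have bounded cost. This proves (i) by induction.

For (ii), use (i) to reach $\tor a{kla}$, and write $kl=2j+i$ with $i\in\{0,1\}$. Using (i) once more,
$$\tor a{kla}\sim\tor a{ja}+\tor a{ja}\sim\tor a{ja}+\tor{ja}a\sim0.$$

For (iii), expand $\tor ab$ into four terms. Remove two of them by (ii), and apply (i) to the other two.
\end{proof}

\emph{Normalizing the data.} From each piece $Q$ remove fibered neighborhoods of the singular fibers and of one regular fiber. What remains is a circle bundle $Q^0$ over a surface. Let $N_Q$ be its number of boundary components. A section gives a basis $(c,h)$ on each boundary torus. By twisting along vertical annuli that end at the removed regular fiber, choose the section so that:
\begin{itemize}
\item at a singular fiber of order $p$ we have $h=p\gamma$ and $c=j\gamma$ with $0\le j<p$, where $\gamma$ generates the fundamental group of the solid torus;
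\item on a boundary torus over $T\in\cT$ we have $h'=\pm\Delta_Tc+bh$ with $|b|<\Delta_T$.
\end{itemize}
In the solid torus around the regular fiber we then have $c=k_Qh$, where $|k_Q|\le|e(Q)|+N_Q$. Note that $\sum_QN_Q=O(s(N))$.

At a torus $T\in\cT$, let $(c',h')$ be the basis coming from the other side. Then $c'=\pm(h-b'h')/\Delta_T$ with $|b'|<\Delta_T$. So the change of basis has entries $O(\Delta_T)$.

A neighborhood of a Klein bottle $T\in\cT$ is a M\"obius block, with boundary basis $(c_0,h_0)$. The sewing involution fixes $c_0$ and reverses $h_0$. If $h=xc_0+yh_0$, then $\Delta_T=2|xy|$. So $h$, $h'$ and $c=\pm(h'-bh)/\Delta_T$ again have coordinates $O(\Delta_T)$.

These data determine $N$. In particular, only finitely many $N$ have size below a given bound.

\emph{The construction.} The bundles $Q^0$ and the neighborhoods of the Klein bottles consist of $O(s(N))$ blocks in total. Map each of them to itself by taking $d$-th powers in the fibers. This is well defined over a non-orientable base too, since taking powers commutes with complex conjugation. On the boundary we get maps $\pm\tor c{dh}$, which we fill in as follows.

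(1) At each $T\in\cT$ there are two such maps, of opposite degrees onto the same torus. By Lemma \ref{binary} (iii) they cancel at cost $O(\log(2d\Delta_T))$.

(2) At the removed regular fiber of $Q$, Lemma \ref{binary} (ii) gives $\tor{k_Qh}{dh}\sim0$ at cost $O(\log(2+|k_Q|+d))$.

(3) At a singular fiber we must avoid paying $\log d$. Write $d=pd'+r$ with $0\le r<p$. By Lemma \ref{binary} (i) and (ii),
$$\tor{j\gamma}{dh}\sim\tor{j\gamma}{pd'h}+\tor{j\gamma}{rp\gamma}\sim\tor{jh}{d'h}\sim\tor h{jd'h}$$
at cost $O(\log p)$, and $0\le jd'\le d$. We may take the last map to have its image in a regular fiber. Slide all the maps obtained in this way in $Q$ along vertical annuli into one fiber, and add them. The result is $\tor h{lh}$ with $|l|\le dN_Q$. We fill it by Lemma \ref{binary} (ii). These last steps cost $O(N_Q+\log(2d))$ for the whole piece.

We obtain a closed oriented graph manifold with a map to $N$. There are at most $n(N)+1$ pieces, so the number of blocks is $O(s(N)+n(N)\log d)$.

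The fillings map into the removed solid tori, a neighborhood of $\cT$, and finitely many annuli. Hence a generic point of $Q^0$ has exactly $d$ preimages, all positive, and the degree is $d$. If the domain is disconnected, take the connected sum of its components. This adds $O(1)$ tetrahedra per component. Theorem \ref{main} follows. \qed

\section{Proof of Theorem \ref{all}}

By geometrization, each prime summand of $N$ is either a non-trivial graph manifold or geometric and not hyperbolic.

\subsection{The lower bound}
By Theorem \ref{main} and \eqref{bary}, it suffices to prove the next two lemmas. The first is an integral version of Gromov's argument for connected sums \cite{Gr}.

\begin{lemma}
If $N_1,\dots,N_m$ are the aspherical prime summands of $N$, then
$$\sum_j\|d[N_j]\|_\Z\le24\,\|d[N]\|_\Z.$$
\end{lemma}
\begin{proof}
Let $G_j=\pi_1N_j$ and $G=G_1*\dots*G_m$. These groups are torsion-free. So their homology is computed by the coinvariants of the oriented simplicial chains of the full simplex on the group. A cycle for $d[N]$ gives such a cycle for $G$, of no larger norm, representing $\sum_jd[N_j]$.

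Consider the tree whose vertices are the elements of $G$ and the cosets $gG_j$, with edges given by membership. For a coset $\Omega$, let $\pi_\Omega(x)\in\Omega$ be the neighbor of $\Omega$ in the direction of $x\in G$. Send a simplex $\sigma$ of positive dimension to the sum, over the cosets $\Omega=gG_j$, of the simplices $g^{-1}\pi_\Omega(\sigma)$. A simplex with a repeated vertex counts as zero.

The sum is finite, and it defines a chain map in positive degrees to the complex for $G_j$. This map induces the identity on $H_3(G_j)$ and zero on $H_3(G_i)$ for $i\ne j$. A tetrahedron has four distinct projections for at most one coset of one factor. So we get cycles for the classes $d[N_j]$ whose total norm is at most that of the original cycle. Barycentric subdivision turns them into singular cycles.
\end{proof}

\begin{lemma}\label{seifert}
If $N$ has $\PSL$ geometry, then $\|d[N]\|_\Z\ge C^{-1}\log d-A(N)$.
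\end{lemma}
\begin{proof}
After passing to a covering of degree at most $2$, the group $G=\pi_1N$ is a central extension of a cocompact lattice $\Gamma<{\rm PSL}(2,\R)$ by $\langle h\rangle$.

Let $\omega$ be the cocycle on ${\rm PSL}(2,\R)$ given by the signed area of geodesic triangles. It is continuous and bounded by $\pi$. Hartnick and Ott \cite{HO} proved that the continuous bounded cohomology $H^4_{cb}({\rm PSL}(2,\R);\R)$ vanishes. So $\omega\cup\omega=\delta\kappa$ for a bounded invariant cochain $\kappa$, which is independent of $N$.

The Euler number of $N$ is nonzero, so $\omega=\delta\theta$ on $G$ for some cochain $\theta$. The restriction of $\theta$ to $\langle h\rangle$ is a homomorphism. It is nonzero, since otherwise $\theta$ would descend to $\Gamma$, where $[\omega]\neq0$.

Under the Hochschild--Serre isomorphism $H^3(G;\R)\cong H^2(\Gamma;H^1(\langle h\rangle;\R))$, the cocycle $\theta\cup\omega-\kappa$ corresponds to $\pm[\omega]\otimes\theta|_{\langle h\rangle}$. So its value $V$ on $[N]$ is nonzero.

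Let $z$ represent $d[N]$ and have norm $t$, and let $Y$ be the complex it spans. The coboundary matrix on $1$-cochains of $Y$ has weight at most $12t$. By Lemma \ref{linear} (i) there is $\theta_0$ on $Y$ with $\delta\theta_0=\omega$ and $\|\theta_0\|_\infty\le C^t$. Since $\theta-\theta_0$ is a cocycle and $\omega$ is exact, $(\theta-\theta_0)\cup\omega$ is exact. Therefore
$$d\,|V|=|\langle\theta_0\cup\omega-\kappa,z\rangle|\le t\,(\pi C^t+\|\kappa\|_\infty),$$
and the lemma follows.
\end{proof}

\subsection{The upper bound}
Taking connected sums of domains gives
$$t_{d+d'}(N)\le t_d(N)+t_{d'}(N)+O(1).$$
If $N'\to N$ is a covering of degree $m$, write $d=md'+r$ with $0\le r<m$. Then $t_d(N)\le t_{d'}(N')+A$, with $A$ independent of $d$.

Suppose first that $N$ is prime. Non-trivial graph manifolds are covered by Theorem \ref{main}.

If $N$ has $\PSL$ geometry, take for $N'$ a circle bundle over an orientable surface. The construction of Section \ref{upper}, in which only step (2) is needed, gives $t_d(N)\le C\log d+A$.

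In the remaining cases take for $N'$ the sphere $S^3$, a trivial circle bundle or a torus bundle. Each has self-maps of degree $k^2$ for every $k$; on a torus bundle, multiply by $k$ in the fibers. Every positive integer is a sum of four squares, so $t_d(N)$ is bounded.

Finally let $N=N_1\#\dots\#N_m$ with prime summands $N_j$, and let $d\ge2$. Choose $M_j\to N_j$ of degree $d-1$ with $t_{d-1}(N_j)$ tetrahedra. Then there is a map $M_j\#N_j\to N_j$ that has degree $d$ and is $\pi_1$-surjective.

By \cite[Lemma 2.2]{DSW}, $\pi_1$-surjective maps of the same degree $d$ to the manifolds $N_j$ yield a map of degree $d$ from the connected sum of their domains to $N$. Hence
$$t_d(N)\le\sum_jt_{d-1}(N_j)+A\le C\,\nu(N)\log d+A',$$
with $A$ and $A'$ independent of $d$. Together with \eqref{bary}, this proves Theorem \ref{all}. \qed

\begin{thebibliography}{DSW}

\bibitem[AL]{AL} I. Agol, Y. Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. 25 (2012), 151--187.

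\bibitem[BF]{BF} F. Bertolotti, R. Frigerio, \emph{Integral filling volume, complexity and integral simplicial volume of 3-dimensional mapping tori}, arXiv:2303.07730.

\bibitem[BH]{BH} F. Bertolotti, E. Hadziosmanovic, \emph{On the integral simplicial volume of cyclic covers of mapping tori}, arXiv:2510.11651.

\bibitem[BRW]{BRW} M. Boileau, J. H. Rubinstein, S. Wang, \emph{Finiteness of 3-manifolds associated with non-zero degree mappings}, arXiv:math/0511541.

\bibitem[DSW]{DSW} P. Derbez, H. Sun, S. Wang, \emph{Finiteness of mapping degree sets for 3-manifolds}, Acta Math. Sin. (Engl. Ser.) 27 (2011); arXiv:1010.1638.

\bibitem[DW1]{DW1} P. Derbez, S. Wang, \emph{Finiteness of mapping degrees and ${\rm PSL}(2,\R)$-volume on graph manifolds}, Algebr. Geom. Topol. 9 (2009); arXiv:0801.1946.

\bibitem[DW2]{DW2} P. Derbez, S. Wang, \emph{Graph manifolds have virtually positive Seifert volume}, J. Lond. Math. Soc. 86 (2012); arXiv:0909.3489.

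\bibitem[FL]{FL} D. Fauser, C. L\"oh, \emph{Exotic finite functorial semi-norms on singular homology}, arXiv:1605.04093.

\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

\bibitem[Gu]{Gu} L. Guth, \emph{The Hopf invariant and simplex straightening}, arXiv:0709.1247.

\bibitem[HO]{HO} T. Hartnick, A. Ott, \emph{Bounded cohomology via partial differential equations, I}, Geom. Topol. 19 (2015); arXiv:1310.4806.

\bibitem[Ja]{Ja} A. Jackson, \emph{Minimal triangulation size of Seifert fibered spaces with boundary}, arXiv:2301.02085.

\bibitem[Liu]{Liu} Y. Liu, \emph{Finiteness of nonzero degree maps between three-manifolds}, arXiv:1107.5855.

\end{thebibliography}

\end{document}
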